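\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dr}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent=0pt
{\large\bf The Lyapunov spectra of first order dynamic equations with respect to time-dependent Riemannian metrics of fixed geometry}
\bigskip

\begin{small}
{\bf Abstract.}
Sardanashvily gave all solutions of a complete first order dynamic equation one arbitrary Lyapunov exponent, using a time-dependent metric that rescales the fibres. We prescribe the full spectrum, separately for each solution, using a metric that is isometric to a given one at every instant. When the given metric has finite volume, a continuous $\R^n$-valued function of the initial point is attained as the regular spectrum of all solutions if and only if the sum of its components is nonpositive. The same criterion holds for measurable functions and almost all solutions.
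\end{small}
}

\section{Introduction}

Let $Y\to\R$ be a smooth fibre bundle over the time axis whose fibre $M=Y_0$ is a connected $n$-dimensional manifold without boundary. Consider a first order dynamic equation on $Y$, given by a complete vector field $\gamma=\dr_t+\gamma^k\dr_k$. Its flow identifies $Y$ with $\R\times M$ so that the solution $s_x$ through $x\in M$ becomes constant \cite{S2}. We use this identification throughout. A Riemannian fibre metric is then a smooth family $g_t$ of metrics on $M$, and the Jacobi fields of $s_x$ are the vectors of $T_xM$.

There are two kinds of Lyapunov exponents. The first, used in \cite{S1,S2}, compares two solutions:
\[
K(x,x')=\limsup_{t\to\infty}\frac1t\ln\rho_t(x,x'),
\]
where $\rho_t$ is the distance of $g_t$. The second comes from the variation equation. We say that $s_x$ is {\it regular with spectrum} $(\la_1,\dots,\la_n)$ if $T_xM$ has a basis $e_1,\dots,e_n$ such that
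\[
\lim_{t\to\infty}\frac1t\ln|e_i|_{g_t}=\la_i,\qquad
\lim_{t\to\infty}\frac1t\ln|e_1\wedge\dots\wedge e_n|_{g_t}=\la_1+\dots+\la_n .
\]
The order of the $\la_i$ is immaterial. We write $\tr\la=\la_1+\dots+\la_n$.

Sardanashvily proved the following in \cite[Proposition 6]{S2} and illustrated it in \cite{S1}.
\begin{itemize}
\item For every real $v$, some fibre metric makes all Lyapunov exponents of $\gamma$ equal to $v$.
\end{itemize}
His metric is $g_t=e^{2vt}h$, where $h$ is any metric on $M$. Thus solutions converge because the whole fibre shrinks. We determine what can be achieved when the geometry of the fibre is not allowed to change.

Fix a Riemannian metric $h$ on $M$. Call a fibre metric {\it $h$-isometric} if $(M,g_t)$ is isometric to $(M,h)$ for every $t$. In particular, its volume, diameter and curvature bounds are constant in time.

\begin{prop}\label{main}
Let $\la:M\to\R^n$ be a map.

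{\rm(i)} If $\la$ is continuous and $\tr\la\le0$, there is an $h$-isometric fibre metric for which every solution $s_x$ is regular with spectrum $\la(x)$.

{\rm(ii)} If $\la$ is measurable and $\tr\la\le0$ almost everywhere, there is an $h$-isometric fibre metric for which this holds for almost every $x$.

{\rm(iii)} If $h$ has finite volume, the conditions on $\tr\la$ in {\rm(i)} and {\rm(ii)} are also necessary.
\end{prop}

\begin{prop}\label{two}
Let $M$ be closed, $c\le0$, and $\la:M\to\R^n$ continuous. The inequality $\tr\la\le nc$ is necessary and sufficient for the existence of an $h$-isometric fibre metric such that every $s_x$ is regular with spectrum $\la(x)$ and $K(x,x')\le c$ for all $x,x'$. If $\la\equiv(c,\dots,c)$, one can have $K(x,x')=c$ for all $x\ne x'$.
\end{prop}

Multiplying $g_t$ by $e^{2vt}$ adds $v$ to all exponents. Hence fibres isometric to Sardanashvily's fibres $(M,e^{2vt}h)$ carry every continuous spectrum with $\tr\la\le nv$, and no other continuous spectrum if $h$ has finite volume. His result is the case $\la\equiv(v,\dots,v)$.

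Our metrics have the form $g_t=\psi_t^*h$ for a smooth isotopy $\psi_t$, so they come from a time-dependent change of coordinates. Equivalently, Proposition \ref{main} describes the spectra of smooth non-autonomous flows on the fixed Riemannian manifold $(M,h)$. On Euclidean space no trace condition is needed (Corollary \ref{eucl}). For $n\ge2$, continuity in (i) cannot be weakened to semicontinuity (Section 7).

Let us mention the closest earlier work. Time-independent changes of coordinates preserve the exponents of bounded trajectories \cite{KAL}. Millionshchikov \cite{Mi} showed that the exponents of a family of linear systems belong to the second Baire class as functions of the parameter, and Karpuk \cite{Ka} described these functions completely. In such a family the systems can be chosen freely, subject to continuity, which corresponds here to unrestricted metrics $g_t$. Variation equations of one flow in a fixed geometry are not free: Thiffeault and Boozer \cite{TB} derived differential constraints on them from the flatness of $\psi_t^*h$. Proposition \ref{main} shows that only the volume constraint survives for continuous limiting spectra. Bochi, Katok and Rodriguez Hertz \cite{BKR} study the different problem of prescribing the exponents of the volume measure for a single conservative diffeomorphism.

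Goldstein, Grochulska and Haj{\l}asz \cite{GGH} construct a diffeomorphism of a domain with prescribed derivative outside a set of small measure, under a volume condition. This yields an analogue of (ii) for a sequence of diffeomorphisms, but it controls neither the intermediate times nor the exceptional points. Folding a thin box into a thicker one is a standard idea, related to Nash--Kuiper corrugations; see Guth \cite{Gu}. We need a compactly supported folding that depends continuously on parameters and has controlled distortion at all points. It is constructed in Section 3.

\section{Isotopies and the volume condition}

For $a\in\R^n$ put $|a|=\sum|a_i|$ and $E(a)=\diag(e^{a_1},\dots,e^{a_n})$. The {\it distortion} of an invertible linear map $A$ between Euclidean spaces is
\[
\Delta(A)=\ln\max(\|A\|,\|A^{-1}\|).
\]
One has $\Delta(AB)\le\Delta(A)+\Delta(B)$ and $\Delta(E(a))\le|a|$.

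A {\it path} is a $C^1$-continuous family $\phi_t$, $t\ge0$, of smooth diffeomorphisms of $M$ with $\phi_0={\rm id}$, whose supports lie in a compact set on each bounded time interval.

\begin{lem}\label{smooth}
For every path there is a smooth isotopy $\psi_t$, $t\in\R$, such that the $h$-isometric fibre metric $g_t=\psi_t^*h$ obeys $\frac14\phi_t^*h\le g_t\le4\phi_t^*h$ for $t\ge0$. The solution $s_x$ is regular with spectrum $\la(x)$ for this metric if
\begin{equation}\label{goal}
\Delta\big(D\phi_t(x)E(-t\la(x))\big)=o(t),
\end{equation}
where a fixed chart is used at $x$ and the norm $h$ at $\phi_t(x)$.
\end{lem}

\begin{proof}
Embed $M$ in a Euclidean space, and let $\pi$ be the retraction of a tubular neighbourhood. Take a smooth locally finite partition of unity $\alpha_l(t)$ subordinate to short intervals around instants $t_l$, with $t_0=0$ and $\alpha_0=1$ near $0$. Put $\psi_t=\pi\circ\sum\alpha_l(t)\phi_{t_l}$ for $t\ge0$ and $\psi_t={\rm id}$ for $t\le0$. If the intervals are short enough, $\psi_t$ is as $C^1$-close to $\phi_t$ as we please and agrees with it outside a compact set. So it is a diffeomorphism and obeys the stated inequalities. Under (\ref{goal}), the coordinate basis at $x$ satisfies the definition of regularity.
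\end{proof}

It therefore suffices to construct paths. We first settle the necessity.

\begin{proof}[Proof of Proposition \ref{main}(iii)]
Let $J_t$ be the density of the volume of $g_t$ with respect to that of $h$. If $s_x$ is regular with spectrum $\la(x)$, then $J_t(x)=e^{t\tr\la(x)+o(t)}$. For $\ve>0$ we have $\int e^{-\ve t}J_t\,d{\rm vol}_h\to0$. By Fatou's lemma, the set where $\tr\la>\ve$ is null. So $\tr\la\le0$ almost everywhere, and everywhere if $\la$ is continuous.
\end{proof}

\section{Folding of a box}

A {\it box} is a product of $n$ bounded open intervals. We write $Q'\Subset Q$ if the boxes are concentric and $\overline{Q'}\subset Q$. Let $a,a'\in\R^n$ and $\tr a'\le\tr a$. Call the pair $(a,a')$
\begin{itemize}
\item {\it admissible} if $a_i\le a_j$ whenever $a'_i<a_i$ and $a'_j>a_j$;
\item {\it strongly admissible} if $a_i=\min_la_l$ whenever $a'_i<a_i$.
\end{itemize}
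A strongly admissible pair is admissible.

\begin{lem}\label{fold}
There are a constant $C_n$ and a continuous function $C(Q,Q')\ge0$ with the following property. To boxes $Q'\Subset Q$ and an admissible pair $(a,a')$ one can assign a diffeomorphism $G$ of $\R^n$, compactly supported in $Q$, so that:

{\rm(a)} $G$ depends $C^1$-continuously on $(Q,Q',a,a')$, and $G={\rm id}$ if $a=a'$;

{\rm(b)} $\Delta(E(a)\,DG\,E(-a'))\le C(Q,Q')$ on $Q'$;

{\rm(c)} $\Delta(E(a)\,DG\,E(-a'))\le C(Q,Q')+C_n|a-a'|$ everywhere, if the pair is strongly admissible.
\end{lem}

It is essential that $C_n$ does not depend on the boxes.

\begin{proof}
Below, $C$ denotes constants depending only on $n$ and on the following fixed smooth functions of one variable.
\begin{itemize}
\item $\zeta$ is even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$, and supported in $(-1,1)$.
\item $T$ is a smoothed triangle wave: $T(u+2)=-T(u)$, $|T|\le1$, $|T'|\le1$, $T(u)=u$ on $[-\frac12,\frac12]$, and $T\ge\frac12$ on $[\frac12,\frac32]$.
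\item $\beta\ge0$ is even, has integral $1$, and is supported in $[-\frac14,\frac14]$. We put $B(w)=\int_0^w\beta$.
\end{itemize}
With supremum norms, let $w_0=\min(1/16,\,1/(2\|T''\|))$ and $c_0=1/(2\|\beta\|)\le1/4$.

\medskip
{\it Step 1. Folding a strip.} For $N\ge1$, the function $q(u)=1+(N-1)\beta(T(u))$ has period $2$ and mean $\bar q=(N+1)/2$. Let $r$ be the inverse of the function $u\mapsto\bar q^{-1}\int_0^uq$. It fixes the even integers, so
\[
|r(u)-u|\le2,\qquad r'=\bar q/(q\circ r),\qquad c_0\le r'\le N .
\]
Consider the maps
\begin{align*}
\Phi_2(u,w)&=(r(u),w), &\Phi_3(u,w)&=(u-wT'(u),w),\\
\Phi_4(u,w)&=(u,w+T(u)), &\Phi_5(u,w)&=(u,w+(N-1)B(w)).
\end{align*}
We claim that, on the strip $|w|\le w_0$,
\begin{equation}\label{strip}
\Delta\big(D(\Phi_5\Phi_4\Phi_3\Phi_2)\diag(1/N,1)\big)\le C .
\end{equation}

The map $U=\Phi_4\Phi_3$ has bounded derivative on the strip, and its Jacobian is $1-wT''(u)\ge\frac12$. Its second component $w+T(u-wT'(u))$ differs from $T(u)$ by at most $\frac18$.

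If $|T(u)|\ge\frac7{16}$, this component exceeds $\frac14$ in modulus. Then $D\Phi_5$ is the identity at $U(u,w)$, and $q(u)=1$.

If $|T(u)|<\frac7{16}$, then $T$ is affine with slope $e=\pm1$ on a neighbourhood of $[u-\frac1{16},u+\frac1{16}]$. Hence $U(u,w)=(u-ew,T(u))$ nearby, and
\[
D(\Phi_5U)\diag(1/q(u),1)=\begin{pmatrix}1/q(u)&-e\\ e&0\end{pmatrix}.
\]
In both cases $D(\Phi_5U)\diag(1/q,1)$ has bounded distortion. Since $D\Phi_2=\diag(\bar q/(q\circ r),1)$ and $N/2\le\bar q\le N$, we obtain (\ref{strip}).

\medskip
{\it Step 2. Elementary moves.} Let $I=(-1,1)^n$ and $b\ge0$. A {\it squeeze} of amount $b$ replaces $a$ with $a'=a-be_i$. A {\it fold} of amount $b$ replaces it with $a'=a+b(e_j-e_i)$, where $j\ne i$ and $a_j\ge a_i$. Put $\omega=a_i-\min_la_l$. For each move we construct $G$, supported in a fixed compact subset of $I$, such that
\begin{equation}\label{move}
\Delta(E(a)\,DG\,E(-a'))\le
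\begin{cases}C&\text{on }\kappa I,\\ C(1+b+\omega)&\text{everywhere.}\end{cases}
\end{equation}
Here $\kappa=w_0\ve/2$, and $\ve\in(0,1/20]$ is fixed so that $\ve\|\zeta'\|\le c_0/4$.

Use the coordinates $z_l=L_lx_l$, where $L_l=e^{a_l-a_i}$, and write $y=z_i$, $\xi=z_j$. Put
\[
N=e^b,\qquad p=\ve/N,\qquad \chi(z)=\min(b,1)\prod_l\zeta(z_l/L_l).
\]
Each of the following maps changes one coordinate only:
\begin{align*}
F_1:&\quad y\mapsto y-\chi\,(1-1/N)\,y,\\
F_2:&\quad \xi\mapsto\xi+\chi\,(p\,r(\xi/p)-\xi),\\
F_3:&\quad \xi\mapsto\xi-\chi\,\zeta(y/(w_0p))\,y\,T'(\xi/p),\\
F_4:&\quad y\mapsto y+\chi\,p\,T(\xi/p),\\
F_5:&\quad y\mapsto y+\chi\,(N-1)\,p\,B(y/p).
\end{align*}
Take $F=F_1$ for a squeeze and $F=F_5F_4F_3F_2F_1$ for a fold. Let $G$ be $F$ written in the coordinates $x$, so that $E(a)\,DG\,E(-a)=DF$.

Since $L_j\ge L_i=1$, both $|\dr_y\chi|$ and $|\dr_\xi\chi|$ are at most $\|\zeta'\|$. Also $y\,\dr_y\chi\le0$. Therefore the derivative of the changed coordinate with respect to itself is bounded below, for $F_1,\dots,F_5$ respectively, by
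\[
1/N,\quad c_0-2\ve\|\zeta'\|,\quad \tfrac12-\ve\|\zeta'\|,\quad 1-\ve\|\zeta'\|,\quad 1-\ve\|\zeta'\| .
\]
These numbers are positive, so the $F_k$ are diffeomorphisms. Each increment has the form $\chi f$, with $|f|\le1$ and $|\nabla f|\le CN$ on the support of $\chi$. Moreover, $|\nabla\chi|\le Ce^\omega$. It follows that $\|DF_k^{\pm1}\|\le CN^2e^\omega$, which gives the second bound in (\ref{move}).

Now start at a point of $\kappa I$. The map $F_1$ does not increase $|y|$, and the other four maps displace the point by at most $5\ve\le\frac14$ in total. So all intermediate points lie in the region $|z_l|<L_l/2$, where $\chi$ is constant. If $b\le1$, then $N\le e$, and all the $DF_k$ have bounded distortion there. If $b\ge1$, then $\chi=1$ there. In this case $F_1$ divides $y$ by $N$, which gives $|y|<w_0p/2$, and $F_2,\dots,F_5$ act as $\Phi_2,\dots,\Phi_5$ in the variables $(u,w)=(\xi/p,y/p)$. The first bound in (\ref{move}) follows from (\ref{strip}).

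The map $G$ is continuous in $(a,b)$ and equals the identity for $b=0$. We also allow folds of amount $0$ when $a_j<a_i$, with $G={\rm id}$. Continuity persists, because the two definitions are given on closed sets and agree on their intersection.

\medskip
{\it Step 3. An admissible pair.} Put $d_i=\max(a_i-a'_i,0)$, $f_j=\max(a'_j-a_j,0)$ and $d=\sum d_i\ge\sum f_j$. In a fixed order, perform the folds of amounts $d_if_j/d$ for all $i\ne j$, and then the squeezes of amounts $d_i(1-\sum_jf_j/d)$. All amounts are taken to be $0$ if $d=0$. They are continuous in $(a,a')$ and at most $|a-a'|$.

These $m=n^2$ moves lead through vectors $a=a^0,a^1,\dots,a^m=a'$, and each coordinate varies monotonically. By admissibility, every fold of positive amount is allowed. If the pair is strongly admissible, every move of positive amount has $\omega\le|a-a'|$.

Let $G_l$ be the diffeomorphism of the $l$-th move, conjugated by a homothety so that it is supported in $\kappa^{l-1}I$ and obeys the first bound in (\ref{move}) on $\kappa^lI$. For $G=G_1\cdots G_m$ we have
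\[
E(a)\,DG(x)\,E(-a')=\prod_{l=1}^mE(a^{l-1})\,DG_l(x_l)\,E(-a^l),\qquad x_l=G_{l+1}\cdots G_m(x).
\]
If $x\in\kappa^mI$, then $x_l\in\kappa^lI$ for every $l$. This proves (a)--(c) for the boxes $\kappa^mI\Subset I$.

\medskip
{\it Step 4. Arbitrary boxes.} Conjugate $G$ by a diffeomorphism $A:\overline Q\to\overline I$ which acts on each coordinate separately, sends $Q'$ into $\kappa^mI$, and depends continuously on the boxes. After an affine change to $Q=I$ and $Q'=\prod(-\alpha_l,\alpha_l)$, one can take
\[
x_l\mapsto\delta_lx_l\big(1-(1-\delta_l^2)x_l^2\big)^{-1/2},\qquad \delta_l=\kappa^m(1-\alpha_l^2)^{1/2}.
\]
The matrix $DA$ is diagonal and commutes with $E(a)$ and $E(a')$. So the bounds increase only by the additive term $2\sup\Delta(DA)$.
\end{proof}

\section{Continuous spectra}

We apply Lemma \ref{fold} in a nested system of slowly moving boxes. The boxes of one generation leave gaps, but each point eventually stays out of these gaps.

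\begin{proof}[Proof of Proposition \ref{main}(i)]
{\it Cells.} Take a smooth locally finite triangulation of $M$ \cite{Wh}. A tubular neighbourhood of an open $d$-simplex $\sigma$ gives a chart with range $(0,1)^d\times\R^{n-d}$, in which $\sigma=(0,1)^d\times\{0\}$. The open simplices of all dimensions are the {\it cells} of generation $0$.

Every cell will be a product of open intervals and points in the chart of its simplex. Its {\it children} are obtained by replacing each interval factor with one of its open halves or with its midpoint. Cells of different generations are regarded as distinct. Each $x\in M$ lies in exactly one cell $P_k(x)$ of generation $k$, and these cells shrink to $x$.

\medskip
{\it Boxes.} Given $0<\eta'\le\eta$ and an integer $m\ge1$, form a box $P[m]$ from a cell $P$ by replacing its factors as follows:
\[
(\alpha,\alpha')\to(\alpha+m\eta,\alpha'-m\eta),\qquad \{\alpha\}\to(\alpha-\eta'/m,\alpha+\eta'/m).
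\]
For a cell of generation $k$, put $Q_P=P[2k+3]$ and $Q'_P=P[2k+4]$. The boxes $\sigma[1]$ and $\sigma[2]$ are reserved for Section 6.

Enumerate all cells as $P^1,P^2,\dots$, with parents before children. Introduce a slow time $\tau\ge0$. Call $P=P^j$ {\it active} if $\tau\ge j$, and then put $\theta_P=\min(1,\tau-j)$. Note that $\theta_P=1$ if $P$ has an active child.

Choose continuous positive nonincreasing functions $\eta'(\tau)\le\eta(\tau)$, tending to $0$, such that the following holds for the active cells.

(A) The boxes $Q'_P$ are nonempty. The boxes $Q$ of the children of $P$ are pairwise disjoint and lie in $Q'_P$.

(B) The boxes $\sigma[1]$ of distinct simplices are disjoint in $M$.

\noindent Only finitely many cells are active on a bounded interval of $\tau$. So (A) holds if $\eta$ is small enough, the disjointness being due to $\eta'/m\le m\eta$. Once $\eta$ is chosen, (B) holds if $\eta'$ is small enough, because the boxes $\sigma[1]$ then lie near disjoint compact subsets of the simplices. Since $\eta\to0$,
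\begin{equation}\label{event}
x\in P[m]\quad\text{for all large $\tau$, whenever $x\in P$ and $m$ is fixed.}
\end{equation}

\medskip
{\it Exponents of cells.} The map $\la$ is bounded on every cell. Put
\[
\ell_i(P)=\inf_P\la_i,\qquad S(P)=\sup_P\tr\la,\qquad \osc P=\sum_i\Big(\sup_P\la_i-\ell_i(P)\Big).
\]
Since $\tr\ell(P)\le S(P)$, there is a number $w(P)$ such that the vector with components
\[
\mu_i(P)=\max(\ell_i(P),w(P))
\]
has trace $S(P)$. This is the familiar water-filling rule. Denote the parent of $P$ by $P^-$, and put $\mu(\sigma^-)=0$ for a simplex $\sigma$.

The pair $(\mu(P^-),\mu(P))$ is strongly admissible. For a simplex, this holds because $S(\sigma)\le0$. For other cells, $S(P)\le S(P^-)$. Moreover, if $\mu_i(P)<\mu_i(P^-)$, then $\mu_i(P^-)>\ell_i(P)\ge\ell_i(P^-)$. Hence $\mu_i(P^-)=w(P^-)$, which is the least component of $\mu(P^-)$.

For $y\in P$, the vectors $\mu(P)-\ell(P)$ and $\la(y)-\ell(P)$ have nonnegative components and traces at most $\osc P$. So $|\mu(P)-\la(y)|\le2\osc P$. It follows that
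\begin{equation}\label{close}
|\mu(R)-\la(x)|\le3\osc P\quad\text{if $x\in P$ and $R$ is $P$ or a descendant of $P$.}
\end{equation}

\medskip
{\it The path.} Let $\Omega(\tau)$ be the sum of the numbers $C(Q_P,Q'_P)$ over the active cells, plus the largest distortion between $h$ and the Euclidean metric of the chart on the closures of the active boxes $\sigma[1]$. This function is locally bounded. Choose a continuous nondecreasing function $\tau(t)\to\infty$, with $\tau(0)=0$, which grows so slowly that
\[
\Omega(\tau(t))=o(t).
\]
From now on $\tau=\tau(t)$. For an active cell put $\nu_P=(1-\theta_P)\mu(P^-)+\theta_P\mu(P)$. The pair $(t\mu(P^-),t\nu_P)$ is strongly admissible. Let $G_P$ be the diffeomorphism assigned by Lemma \ref{fold} to this pair and the boxes $Q'_P\Subset Q_P$, extended to $M$ by the identity. Define
\[
\phi_t=G_{P^1}G_{P^2}\cdots G_{P^j},
\]
where $P^1,\dots,P^j$ are the active cells. Each factor is the identity when it first appears, so $\phi_t$ is a path.

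\medskip
{\it The estimate.} Fix $x\in M$ and $k_0\ge0$, and put $\delta=\osc P_{k_0}(x)$. By (A) and (B), two active cells have disjoint boxes unless one descends from the other. So the active cells whose boxes $Q$ contain $x$ form a chain $R_0,\dots,R_k$, in which $R_0$ is a simplex and $R_{l+1}$ is a child of $R_l$. Near $x$ we have $\phi_t=G_{R_0}\cdots G_{R_k}$. By (\ref{event}), for all large $t$ we have $k>k_0$ and $R_{k_0}=P_{k_0}(x)$.

Put $x_k=x$ and $x_{l-1}=G_{R_l}(x_l)$. Then $x_{l-1}\in Q_{R_l}\subset Q'_{R_{l-1}}$. Since $\nu_{R_l}=\mu(R_l)$ for $l<k$, the chain rule in the chart of $R_0$ gives
\begin{equation}\label{chain}
D\phi_t(x)E(-t\nu_{R_k})=\prod_{l=0}^kE(t\mu(R_l^-))\,DG_{R_l}(x_l)\,E(-t\nu_{R_l}).
\end{equation}
Lemma \ref{fold}(b) applies to all factors with $l<k$, and Lemma \ref{fold}(c) applies to the last one. By (\ref{close}), both $\mu(R_k^-)$ and $\nu_{R_k}$ are within $3\delta$ of $\la(x)$. Therefore, with the norm $h$ at $\phi_t(x)$,
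\[
\Delta\big(D\phi_t(x)E(-t\la(x))\big)\le\Omega(\tau(t))+(6C_n+3)\,\delta\,t
\]
for all large $t$. By continuity of $\la$, the number $\delta$ tends to $0$ as $k_0\to\infty$. This proves (\ref{goal}) at every $x$.
\end{proof}

\begin{cor}\label{eucl}
If $(M,h)$ is Euclidean space, the conclusion of Proposition \ref{main}{\rm(i)} holds for every continuous map $\la:\R^n\to\R^n$.
\end{cor}

\begin{proof}
Choose a continuous function $v(\tau)$ such that $nv(\tau)\ge S(\sigma)$ for all active simplices. Repeat the construction with $\mu(\sigma^-)=(v,\dots,v)$. The left-hand side of (\ref{chain}) acquires the factor $e^{tv}$, and nothing else changes. Take $g_t=e^{2f(t)}\psi_t^*h$, where $f$ is smooth and $|f(t)-tv(\tau(t))|\le1$ for $t\ge0$. A constant multiple of the Euclidean metric is isometric to it.
\end{proof}

\section{Measurable spectra}

\begin{proof}[Proof of Proposition \ref{main}(ii)]
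Identify the open $n$-simplices $\sigma_1,\sigma_2,\dots$ with unit cubes carrying Lebesgue measure. They cover $M$ up to a null set. Let $M_j$ be the union of the first $j$ of them, or of all of them if there are fewer.

For $j\ge1$, choose inductively a family $\mathcal D_j$ consisting of all open dyadic cubes of one generation in $M_j$. For each $Q\in\mathcal D_j$, choose an inner box $Q'\Subset Q$ and a vector $\mu(Q)$ with $\tr\mu(Q)\le0$. We require that:
\begin{itemize}
\item the inner boxes cover $M_j$ up to measure $2^{-j}$;
\item $|\mu(Q)-\la|\le1/j$ on each $Q\in\mathcal D_j$, outside a set of total measure $2^{-j}$;
\item the cubes of $\mathcal D_{j+1}$ that lie in inner boxes of $\mathcal D_j$ cover $M_j$ up to measure $2^{1-j}$.
\end{itemize}
Sufficiently fine generations meet these requirements, since a measurable map into a closed half-space is a limit in measure of dyadic step maps into it. By the Borel--Cantelli lemma, almost every $x$ lies, for all large $j$, in a cube $Q_j(x)\in\mathcal D_j$ such that
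\begin{equation}\label{good}
x\in Q_{j+1}(x)\subset Q'_j(x),\qquad \mu(Q_j(x))\to\la(x).
\end{equation}

Put $\mathcal D_0=\emptyset$. For $Q\in\mathcal D_{j+1}$, let $\mu^-(Q)=\mu(P)$ if $Q\subset P'$ for some $P\in\mathcal D_j$, and $\mu^-(Q)=0$ otherwise. Write $G_Q(a,a')$ for the map of Lemma \ref{fold} assigned to $Q'\Subset Q$ and $(ta,ta')$. For $0\le\theta\le1$, define $\phi_t$ to be
\begin{align*}
&\prod_{P\in\mathcal D_j}G_P\big(0,(1-\theta)\mu(P)\big)\circ\prod_{Q\in\mathcal D_{j+1}}G_Q\big((1-\theta)\mu^-(Q),\mu^-(Q)\big)&&\text{if }\tau=2j+\theta,\\
&\prod_{Q\in\mathcal D_{j+1}}G_Q\big(0,(1-\theta)\mu^-(Q)+\theta\mu(Q)\big)&&\text{if }\tau=2j+1+\theta .
\end{align*}
All these pairs are admissible. Indeed, $(0,\mu)$ is admissible if $\tr\mu\le0$. In the pair $((1-\theta)\mu,\mu)$, only negative components decrease and only positive ones increase. The formulas agree at integer $\tau$, so they define a path.

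As before, let $\tau(t)\to\infty$ so slowly that the constants $C(Q,Q')$, and the distortions of the charts on the inner boxes, are $o(t)$ for all families used up to time $t$. Let $x$ satisfy (\ref{good}), and let $t$ be large. In the first formula only the factors with $P=Q_j(x)$ and $Q=Q_{j+1}(x)$ act at $x$, and in the second only that with $Q=Q_{j+1}(x)$. Each is evaluated in its inner box, and $\phi_t(x)\in Q'_{j-1}(x)$. By Lemma \ref{fold}(b) and the chain rule,
\[
\Delta\big(D\phi_t(x)E(-t\nu)\big)=o(t),
\]
where $\nu$ lies on the segment between $\mu(Q_j(x))$ and $\mu(Q_{j+1}(x))$. Since $\nu\to\la(x)$, this gives (\ref{goal}).
\end{proof}

\section{The distance between solutions}

\begin{proof}[Proof of Proposition \ref{two}]
{\it Necessity.} Fix $x_0\in M$ and $\ve>0$. The closed sets
\[
X_k=\{x:\ \rho_t(x_0,x)\le e^{(c+\ve)t}\text{ for all }t\ge k\}
\]
cover $M$. A ball of radius $\rho$ in $(M,h)$ has volume at most $C\rho^n$. So $\int_{X_k}J_t\,d{\rm vol}_h\le Ce^{n(c+\ve)t}$ for $t\ge k$. By Fatou's lemma, $\tr\la\le n(c+\ve)$ almost everywhere on $X_k$. Hence $\tr\la\le nc$ on $M$.

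\medskip
{\it Sufficiency.} Use the construction of Section 4 for the map $\la-(c,\dots,c)$. There are now finitely many simplices, and the centre of $\sigma[m]$ depends on neither $m$ nor $\tau$. A finite subset of a connected manifold lies in a coordinate ball. So we can choose a chart with range $\R^n$ whose open unit ball $W$ contains all these centres.

For each active simplex, choose a diffeomorphism supported in $\sigma[1]$ which is continuous in $\tau$, is the identity when $\theta_\sigma=0$, and maps $\sigma[2]$ into $W$ when $\theta_\sigma=1$. It is obtained by flowing for a long enough time along a cut-off radial field directed towards the centre. Let $A_\tau$ be the product of these diffeomorphisms. Before choosing $\tau(t)$, add to $\Omega(\tau)$ the number $\sup_M\Delta(DA_\tau)$, computed with respect to $h$.

Let $Z_t$ be the flow of a vector field, compactly supported in the chosen chart, which equals $c\,y^k\dr_k$ on $W$. Thus $Z_t(y)=e^{ct}y$ for $y\in W$ and $t\ge0$. Apply Lemma \ref{smooth} to the path $Z_tA_{\tau(t)}\phi_t$.

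If $x\in\sigma$ and $t$ is large, then $x$ and $\phi_t(x)$ lie in $\sigma[3]\subset\sigma[2]$. So $A_\tau\phi_t(x)\in W$. At $\phi_t(x)$, the derivative of $Z_tA_\tau$ is therefore $e^{ct}$ times a map of distortion $o(t)$. Hence $s_x$ is regular with spectrum $\la(x)$. The images of any two points eventually lie in $e^{ct}W$, so $K\le c$.

If $\la\equiv(c,\dots,c)$, then all $\mu(P)$ vanish and $\phi_t={\rm id}$. The map $A_\tau$ is bi-Lipschitz with constant $e^{o(t)}$. Consequently, $\rho_t(x,x')=e^{ct+o(t)}$ for $x\ne x'$.
\end{proof}

\section{Examples}

{\bf A circle of constant length.} Let $M=\R/\mathbb Z$ and $c<0$. For $t\ge3$, take a smooth family of functions $b_t\ge0$ with integral $1$ and support in $(1/t,2/t)$. Put
\[
g_t=\big(e^{ct}+(1-e^{ct})\,b_t(x)\big)^2dx^2 .
\]
Every fibre has length $1$. Any two points are joined by an arc which misses $(1/t,2/t)$ for all large $t$. So every solution has the exponent $c$, and $K(x,x')=c$ for all $x\ne x'$. Almost all the length is stored in a moving interval which each solution eventually leaves for good.

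\medskip\noindent
{\bf A semicontinuous spectrum that cannot be attained.} Let $M$ be closed and $n\ge2$. In a chart, divide a closed cube into $3^n$ equal cubes, remove the interior of the central one, and iterate in the remaining ones. Let $X$ be the resulting Sierpi\'nski carpet. Put all $\la_i$ equal to $-2$ on $X$ and to $-1$ off $X$.

This function is lower semicontinuous and has negative trace. It is the pointwise limit of a smooth family of functions $f_t$, so it is attained at every point by the unrestricted metric $e^{2tf_t}h$. We show that no $h$-isometric metric attains it at every point.

Suppose that one does. The closed sets
\[
\{x\in X:\ g_t\le e^{-3t}h\text{ at $x$ for all }t\ge k\},\qquad k=1,2,\dots,
\]
cover $X$. By Baire's theorem, one of them has interior in $X$, and so contains the boundary of a removed cube $H$. Then $\dr H$ lies in a $g_t$-ball of radius $Ce^{-3t/2}$ for large $t$. Since $(M,g_t)$ is isometric to $(M,h)$, this small ball has connected complement and volume at most $C'e^{-3nt/2}$. It must therefore contain $H$ or $M\setminus\overline H$. Both sets contain open subsets on which $J_t=e^{-nt+o(t)}$. By Fatou's lemma, both have $g_t$-volume greater than $e^{-5nt/4}$ for large $t$, which is a contradiction.

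\medskip
The second example shows that a description of all discontinuous spectra attained at every point must involve more than volume. We do not give such a description. Note also that the limits in Propositions \ref{main} and \ref{two} are pointwise, and that no bound on $\dr_tg_t$ is claimed. For $c<0$, the convergence of solutions in Proposition \ref{two} cannot be uniform in the initial points, since the diameter of the fibre is constant.

\end{document}
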